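\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The posterior contraction rate of Dirichlet and Pitman-Yor process Gaussian mixtures at an arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a logarithmic factor, the Hellinger posterior contraction rate of Dirichlet and Pitman-Yor process location mixtures of normals at every density on $\R^k$ with a finite moment of some positive order. Upper and lower bounds match at all large sample sizes and do not depend on the discount parameter. The rate is an explicit trade-off among the Fourier tail of the square root of the density, the probability that a small shift halves the density, and a volume term. This yields necessary and sufficient conditions for nearly parametric contraction and, under light tails, for contraction at the rate $n^{-\beta/(2\beta+k)}$. Smoothness alone is not enough: at the entire density $x^2\phi(x)$ the rate is $n^{-3/8}$. The proof rests on direct and inverse theorems for approximation by positive Gaussian mixtures, and on a lower bound for the spread of the posterior that holds for all data.
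\end{abstract}

\section{Introduction}

Let independent observations be drawn from an unknown density $f_0$ on $\R^k$. Following Ferguson~\cite{F} and Lo~\cite{Lo}, a standard way to put a prior on the density is to convolve a random discrete distribution with a Gaussian kernel of random bandwidth. The basic frequentist question about this procedure is how fast the posterior concentrates around $f_0$.

Many upper bounds are known. Ghosal and van der Vaart~\cite{GV01,GV07} treated Gaussian mixtures and twice differentiable densities. Building on an idea of Rousseau~\cite{R10}, Kruijer \emph{et al.}~\cite{KRV} and Shen \emph{et al.}~\cite{STG} obtained the rate $n^{-\beta/(2\beta+k)}$, up to a logarithmic factor, for every H\"older exponent $\beta$. Scricciolo~\cite{S} studied analytic and Sobolev densities, $L^p$-metrics and the Pitman-Yor process. Heavier tails were considered by Bochkina and Rousseau~\cite{BR} for gamma kernels and by Naulet and Rousseau~\cite{NR} in regression. Bariletto and Walker~\cite{BW} have recently obtained consistency under little more than Kullback-Leibler support.

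The adaptation theorems in \cite{KRV,S,STG} assume more than smoothness. They ask for light tails and for moments of logarithmic derivatives or of ratios such as $f_0^{(j)}/f_0$, and some ask for monotone tails. Since they give upper bounds only, they do not tell which assumptions reflect the behaviour of the posterior and which come from the proof. The 2012 version of \cite{S} makes two conjectures of this kind: that a positive Pitman-Yor discount slows the rate over Sobolev classes, and that sub-exponential tails are needed for a nearly parametric rate. For Gaussian priors there are two-sided bounds at an individual truth, see Castillo~\cite{C} and Rousseau and Szab\'o~\cite{RS}. We know of no such description for mixtures with a random bandwidth.

In this article we give one. Up to a power of $\log n$, the squared Hellinger distance between $f_0$ and a draw from the posterior equals
\begin{equation}\label{formula}
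\eps_n^2:=\inf_{t>0}\bigg\{\int_{|\xi|>1/t}\big|\widehat{\sqrt{f_0}}(\xi)\big|^2\frac{\mathrm d\xi}{(2\pi)^k}
+\sup_{|y|\le t}P_0\Big(f_0(X+y)<\frac{f_0(X)}2\Big)
+\int \Big(f_0\wedge\frac1{nt^k}\Big)\bigg\}.
\end{equation}
No smoothness, positivity, boundedness or Kullback-Leibler condition is imposed on $f_0$. The first term is a classical bias. The second is the price of using positive mixing weights. The third is a variance, and it accounts for the tails.

Formula \eqref{formula} identifies the densities at which a given rate is attained, that is, the maxisets of the procedure in the sense of Kerkyacharian and Picard~\cite{KP}. Under light tails, these sets are the same for the Hellinger distance, for the $L^1$-distance and for the posterior mean. The formula also settles both conjectures in the Hellinger distance. The discount never costs a power of $n$. Stretched-exponential decay is necessary for a nearly parametric rate if the tails are monotone, but not in general. Finally, it shows that a single zero of an analytic density can destroy adaptation.

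The proof has three main ingredients. The first is a two-sided estimate of the best approximation of an arbitrary density by positive Gaussian mixtures. Deconvolving a band-limited approximant is a known device, see Hangelbroek and Ron~\cite{HR}, Naulet and Rousseau~\cite{NR} and, with the sinc kernel, Scricciolo~\cite{S}. We apply it to the \emph{square} of an approximant of $\sqrt{f_0}$, and the negative part of the resulting mixing function is then controlled by the first two terms of \eqref{formula}. The second ingredient is an anti-concentration bound for the posterior, derived from the gamma representation of the weights. The third is a pair of prior estimates showing that prescribing the masses of $M$ sets costs about $e^{-M}$, up to logarithmic factors in the exponent, whatever the discount. These are combined with tests, as in Barron~\cite{B} and Ghosal \emph{et al.}~\cite{GGV}.

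The powers of $\log n$ that we obtain are not sharp. We treat a scalar bandwidth and the Gaussian kernel, and we do not treat the normalized inverse-Gaussian process.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:classes} derives necessary and sufficient conditions for given rates and works out examples. Section~\ref{sec:prior} contains the prior estimates, and Section~\ref{sec:proof} the approximation theorem and the proof of the main theorem. The remaining proofs are in the Appendix, Section~\ref{sec:app}.

\subsection{Notation}
Throughout, $L:=\lceil\log n\rceil$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line, and $\lesssim$ is inequality up to a constant. We write $a_n\preceq b_n$ if $a_n\lesssim b_nL^B$ for some $B$, and $a_n\approx b_n$ if also $b_n\preceq a_n$. For functions of $t\to0$, the symbol $\preceq$ has the same meaning with $\log(1/t)$ in place of $L$. The Fourier transform is $\hat f(\xi):=\int e^{i\xi\cdot x}f(x)\dd x$, the Hellinger distance is $h(f,m):=\|\sqrt f-\sqrt m\|_2$, and $P_f$ is the law with density $f$, with $P_0:=P_{f_0}$. Positive and negative parts are $w^+$ and $w^-$. The $\mathrm N(0,\sigma^2I_k)$ density is $\phi_\sigma$, and $\phi:=\phi_1$.

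\section{Model description}\label{sec:model}

The model is $f_{F,\sigma}:=F*\phi_\sigma$, where $F$ is a probability measure on $\R^k$ and $\sigma>0$. Under the prior $\Pi$, the bandwidth has law $G$ and is independent of $F\sim\mathrm{PY}(c,d,\bar\alpha)$. Here $d\in[0,1)$, $c>-d$, the probability measure $\bar\alpha$ is non-atomic, and
\[
F=\sum_{j\ge1}W_j\delta_{Z_j},\qquad W_j=V_j\prod_{l<j}(1-V_l),\qquad V_j\sim\mathrm{Beta}(1-d,c+jd),\qquad Z_j\sim\bar\alpha,
\]
with all the $V_j$ and $Z_j$ independent. The Dirichlet process is the case $d=0$. We write $\Pi_n$ for the posterior given $X_1,\dots,X_n$, and $\bar f_n:=\int f_{F,\sigma}\dd\Pi_n$ for the posterior mean. We use two known facts.

\begin{itemize}
\item[(P1)] (Pitman~\cite{P}, Corollary 20.) Let a sample from $F$ have distinct values $\theta_1^*,\dots,\theta_K^*$ with multiplicities $n_1,\dots,n_K$. Given the sample, $F=\sum_{j=1}^Kw_j\delta_{\theta_j^*}+w_0F'$, where $(w_1,\dots,w_K,w_0)$ is Dirichlet with parameters $(n_1-d,\dots,n_K-d,c+Kd)$ and the random probability measure $F'$ is independent of it.
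\item[(P2)] (Pitman and Yor~\cite{PY}, Proposition 14, for $d>0$.) We can write $F=\mu/U$ with $U:=\mu(\R^k)$. If $d=0$, then $\mu$ is the gamma process, with $\mu(B)\sim\mathrm{Gamma}(c\bar\alpha(B),1)$. If $d>0$, the law of $\mu$ has density proportional to $U^{-c}$ with respect to that of the stable process, for which $\E e^{-x\mu(B)}=e^{-\bar\alpha(B)x^d}$. The gamma and stable processes give independent masses to disjoint sets.
\end{itemize}

\subsection*{Assumptions}
The following assumptions are needed only for upper bounds.
\begin{itemize}
\item[$(\mathrm A_0)$] $G$ has a density $g$ such that, for positive constants $C_1,C_2,D_1,D_2,b,\gamma$,
\[
C_1\exp\big(-D_1\sigma^{-k}(\log(e/\sigma))^b\big)\le g(\sigma)\le C_2\exp(-D_2\sigma^{-\gamma}),\qquad 0<\sigma\le1 .
\]
\item[$(\mathrm A_1)$] $\bar\alpha$ has a density $\alpha'$ and, for some $b,q>0$, one of the following holds:
\begin{itemize}
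\item[$(a)$] $\alpha'(\theta)\gtrsim(1+|\theta|)^{-b}$ and $\E_0|X|^q<\infty$;
\item[$(b)$] $\alpha'(\theta)\gtrsim e^{-|\theta|^b}$ and $P_0(|X|>x)\lesssim e^{-x^q}$.
\end{itemize}
\end{itemize}
An inverse-gamma prior on $\sigma$ satisfies $(\mathrm A_0)$, and so does an inverse-gamma prior on $\sigma^2$ if $k\ge2$. With a Cauchy base measure, $(a)$ admits every density with a finite moment of some positive order. Case $(b)$ covers Gaussian base measures. Put $R_n:=n^{2/q}$ in case $(a)$ and $R_n:=(2L)^{1/q}$ in case $(b)$. Then, for some $B$ and all large $n$,
\begin{equation}\label{Rn}
P_0(|X|>R_n)\lesssim n^{-2},\qquad \inf_{|\theta|\le 2R_n}\alpha'(\theta)\ge e^{-L^B}.
\end{equation}

For a density $f$, define
\[
T_f(t):=\int_{|\xi|>1/t}\big|\widehat{\sqrt f}(\xi)\big|^2\frac{\mathrm d\xi}{(2\pi)^k},\qquad
H_f(t):=\sup_{|y|\le t}P_f\big(f(X+y)<f(X)/2\big),\qquad \Omega_f:=T_f+H_f .
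\]
These functions are non-decreasing, and a change of variable gives
\begin{equation}\label{halving}
\int\big(f(x-y)-2f(x)\big)^+\dd x\le H_f(|y|).
\end{equation}
We drop the subscript when $f=f_0$, and we put $V(x):=\int(f_0\wedge x)$ for $x>0$. The function $V$ is non-decreasing, $V(\lambda x)\le\lambda V(x)$ for $\lambda\ge1$, and $V(x)\ge(1\wedge x)V(1)>0$. With this notation, \eqref{formula} reads
\[
\eps_n^2=\inf_{t>0}\big\{\Omega(t)+V\big(1/(nt^k)\big)\big\}.
\]
Since $T(t)\to1$ as $t\to\infty$, there is a $t_0$ such that
\begin{equation}\label{range}
\Omega(t)+V(1/(nt^k))<V(1)/2\quad\Longrightarrow\quad n^{-1/k}<t\le t_0\ \text{ and }\ V(1/(nt^k))\ge V(1)/(nt^k).
\end{equation}
In particular, $n\eps_n^2\gtrsim1$.

\section{The posterior contraction rate}\label{sec:main}

\begin{thm}\label{main}
Let $f_0$ be a density on $\R^k$, and let $d\in[0,1)$ and $c>-d$.
\begin{itemize}
\item[$(i)$] There is a constant $C$, depending only on $k$, $c$ and $d$, such that for every $G$, every $n\ge2$ and all data for which the posterior is defined,
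\[
\Pi_n\Big(h^2(f_{F,\sigma},f_0)\vee\frac1n<\frac{\eps_n^2}{CL^{5k+3}}\Big)\le\frac CL .
\]
\item[$(ii)$] Under $(\mathrm A_0)$ and $(\mathrm A_1)$, there is a constant $A$ such that, with $P_0^n$-probability tending to one,
\[
\Pi_n\big(h^2(f_{F,\sigma},f_0)>L^A\eps_n^2\big)\le\frac1n .
\]
Along those $n$ for which $L^A\eps_n^2\le2$, we also have $\Pi_n(\sigma^{-k}>L^An\eps_n^2)\le1/n$ with $P_0^n$-probability tending to one.
\end{itemize}
\end{thm}

The posterior thus concentrates on the shell where $h(f_{F,\sigma},f_0)\vee n^{-1/2}\approx\eps_n$. This holds along the whole sequence of sample sizes, without any self-similarity condition on $f_0$. Part $(i)$ is not a minimax statement: it applies to each density and to each data set. The quantity $\eps_n$ involves neither $c$ nor $d$. Hence Pitman-Yor and Dirichlet mixtures have the same rate, up to a logarithmic factor, at every density allowed by $(\mathrm A_1)$.

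\section{Posterior rates for specific classes of densities}\label{sec:classes}

We say that the posterior \emph{attains the rate} $r_n$ in a metric $\varrho$ if, for some $B$, we have $\Pi_n(\varrho(f_{F,\sigma},f_0)>r_nL^B)\to0$ in $P_0^n$-probability. The two theorems of this section are proved in the Appendix.

\subsection{Finite smoothness}

\begin{thm}\label{maxiset}
Assume $(\mathrm A_0)$ and case $(b)$ of $(\mathrm A_1)$. Let $\beta>0$ and $r_n:=n^{-\beta/(2\beta+k)}$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $T(t)+H(t)\preceq t^{2\beta}$ as $t\to0$.
\item[$(ii)$] The posterior attains the rate $r_n$ in the Hellinger distance.
\item[$(iii)$] The posterior attains the rate $r_n$ in $L^1$.
\item[$(iv)$] For some $B$, $h(\bar f_n,f_0)\le r_nL^B$ with $P_0^n$-probability tending to one.
\end{itemize}
These conditions are necessary for the rate $r_n$ to be attained in $L^p$, for any $p\in[1,\infty]$. They are sufficient for $p\in[1,2]$ if $f_0$ is bounded and $\beta\ge k/2$.
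\end{thm}

The bound $T(t)\lesssim t^{2\beta}$ says that $\sqrt{f_0}$ belongs to the Besov space $B^\beta_{2,\infty}$. The bound on $H$ is what remains of the conditions on derivatives in \cite{KRV,S,STG}.

\begin{rmk}
For $\beta\le2$, the bound on $H$ follows from that on $T$, so the maxiset is a Besov class up to logarithms. Indeed, let $u=\sqrt{f_0}$ and let $\Delta_y^2$ be the second difference. Then
\[
0\le u(x+4y)=4u(x+y)-3u(x)+3\Delta_y^2u(x)+2\Delta_y^2u(x+y)+\Delta_y^2u(x+2y).
\]
Where $f_0(x+y)<f_0(x)/2$, the first two terms sum to at most $-(3-2\sqrt2)u(x)$. Hence $H(t)\lesssim\sup_{|y|\le t}\|\Delta_y^2u\|_2^2\lesssim\int(1\wedge|t\xi|^4)|\hat u|^2\preceq t^{2\beta}$.
\end{rmk}

\begin{rmk}
For $\beta\ge1/2$, one moment of the score suffices for the bound on $H$. Let $f_0$ be positive and $C^1$ with $\E_0|\nabla\log f_0(X)|^{2\beta}<\infty$, and put $w=f_0^{1/(2\beta)}$. Then $H(t)\lesssim\sup_{|y|\le t}\|w(\cdot+y)-w\|_{2\beta}^{2\beta}\lesssim t^{2\beta}$. If also $\sqrt{f_0}\in W^{\beta,2}$, the rate $n^{-\beta/(2\beta+k)}$ is attained for every discount $d$.
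\end{rmk}

\subsection{Nearly parametric rates}

\begin{thm}\label{parametric}
Assume $(\mathrm A_0)$ and $(\mathrm A_1)$. The posterior attains the rate $n^{-1/2}$ in the Hellinger distance if and only if, for some $r>0$,
\begin{equation}\label{gevrey}
T(t)+H(t)\lesssim e^{-t^{-r}}\ \text{ as }t\to0,\qquad V(x)\lesssim x(\log(1/x))^{1/r}\ \text{ as }x\to0 .
\end{equation}
In that case it attains the rate $n^{-1/2}$ in $L^p$ for every $p\in[1,\infty]$.
\end{thm}

\begin{rmk}
Let $k=1$ and let $f_0$ have monotone tails. Then $|x|f_0(x)/2\le V(f_0(x))$ for large $|x|$, so \eqref{gevrey} forces $f_0(x)\le e^{-\kappa|x|^r}$. This is the tail condition conjectured to be necessary in \cite{S}. Without monotonicity it is not necessary. The density $\sum_{j\ge1}2^{-j}\phi(x-2^j)$ has no mean, yet $V(x)\lesssim x(\log(1/x))^{3/2}$, and the first part of \eqref{gevrey} holds by Theorem~\ref{approx} below.
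\end{rmk}

\subsection{Examples}
Let $k=1$ and let $\bar\alpha$ be a Cauchy law. In each example the rate is exact up to a logarithmic factor. The estimates of $T$ and $H$ are for small $t$.

\begin{example}
Let $f_0(x)=x^2\phi(x)$. The Fourier transform of $\sqrt{f_0}\propto|x|e^{-x^2/4}$ is $O(\xi^{-2})$, so $T(t)\lesssim t^3$. A shift by at most $t$ can halve $f_0$ only if $|x|\le Ct$ or $|x|\ge1/(Ct)$, and a shift by $t$ does halve it on $(-t,-3t/4)$. So $H(t)\asymp t^3$, and
\[
\eps_n^2\approx\inf_t\{t^3+(nt)^{-1}\},\qquad \eps_n\approx n^{-3/8}.
\]
By Theorem~\ref{maxiset}, no better exponent is attained by the posterior in any $L^p$-metric, or by the posterior mean in the Hellinger distance. Yet $f_0$ is entire, and the sinc kernel estimator has a nearly parametric $L^2$-rate at $f_0$, see Davis~\cite{Da}.
\end{example}

\begin{example}
For the gamma density with shape $\nu>0$, we have $|\widehat{\sqrt{f_0}}(\xi)|\propto(1+4\xi^2)^{-(\nu+1)/4}$, so $T(t)\asymp t^\nu$. Halving requires $x\le Ct$, so $H(t)\lesssim t^\nu$. Thus $\eps_n\approx n^{-\nu/(2\nu+2)}$.
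\end{example}

\begin{example}
For Student's density with $\nu$ degrees of freedom, $\sqrt{f_0}$ is analytic in a strip and $\log f_0$ is Lipschitz. So $T(t)\lesssim e^{-\kappa/t}$ and $H(t)=0$. Since $V(x)\asymp x^{\nu/(\nu+1)}$, we get $\eps_n\approx n^{-\nu/(2\nu+2)}$, here because of the tails alone.
\end{example}

\begin{example}
The Fej\'er-de la Vall\'ee-Poussin density $f_0(x)\propto x^{-2}\sin^2(x/2)$ is band-limited. It has double zeros at the non-zero multiples of $2\pi$, which give $H(t)\asymp t^3$ and $\|\Delta_y^2\sqrt{f_0}\|_2^2\lesssim|y|^3$, hence $T(t)\lesssim t^3$. Since $V(x)\asymp x^{1/2}$, we get $\eps_n^2\approx\inf_t\{t^3+(nt)^{-1/2}\}$, that is, $\eps_n\approx n^{-3/14}$.
\end{example}

\section{Prior estimates}\label{sec:prior}

The first lemma refines the stick-breaking estimate of \cite{S}, where the exponent is quadratic in the number of atoms when $d>0$. The gain comes from bounding the product of the factors $1-V_j$ rather than each factor.

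\begin{lem}\label{mass}
Let $n\ge2$ and $J\le n$, and let $q_1,\dots,q_J\ge0$ have sum at most $1$. Then, with $C=C(c,d)$,
\[
\PP\big(W_j\ge(1-1/n)q_j\text{ for all }j\le J\big)\ge e^{-CJL}.
\]
\end{lem}

\begin{proof}
Consider the box where $0<W_j-(1-1/n)q_j<n^{-3}$ for all $j\le J$. On it, $\prod_{j\le J}(1-V_j)=1-\sum_{j\le J}W_j\ge1/(2n)$. The map from $(V_j)_{j\le J}$ to $(W_j)_{j\le J}$ has Jacobian at most $1$. So on the box the density of $(W_j)_{j\le J}$ is at least
\[
\prod_{j\le J}\frac{V_j^{-d}(1-V_j)^{c+jd-1}}{\mathrm B(1-d,c+jd)}\ge\mathrm B(1-d,c+d)^{-J}(2n)^{-|c|-Jd}.
\]
The box has volume $n^{-3J}$.
\end{proof}

The second lemma goes in the opposite direction.

\begin{lem}\label{anti}
For every $\Lambda>1$ there are $\eta,C>0$, depending only on $\Lambda$, $c$ and $d$, such that for all disjoint Borel sets $B_1,\dots,B_M$ and all $x_1,\dots,x_M>0$,
\[
\PP\big(\#\{i:F(B_i)\notin[x_i,\Lambda x_i]\}<2\eta M\big)\le Ce^{-\eta M}.
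\]
\end{lem}

\begin{proof}
First let $F=\mu/U$, where $\mu$ is the gamma or the stable process in (P2). There is an $\eta>0$ such that $\PP(x\le\mu(B)\le2\Lambda x)\le1-4\eta$ for all $B$ and all $x>0$. For a gamma variable $S$ with shape at most $c$, this follows from $\PP(S\le2\Lambda x)\le(2\Lambda)^c\PP(S\le x)$. In the stable case it follows by scaling, because a positive stable law has full support on $(0,\infty)$.

If $2^j\le U<2^{j+1}$ and $F(B_i)\in[x_i,\Lambda x_i]$, then $\mu(B_i)\in[2^jx_i,2\Lambda2^jx_i]$. For fixed $j$, the latter events are independent. By Hoeffding's inequality, fewer than $2\eta M$ of them fail with probability at most $e^{-8\eta^2M}$. Sum over $|j|\le M$, and note that $\PP(|\log_2U|>M)\le Ce^{-\kappa M}$, because $U$ has moments of small positive and negative orders. This gives the assertion after decreasing $\eta$.

For $d>0$, it remains to insert the density proportional to $U^{-c}$. A stable variable has moments of all orders less than $d$, and $-c<d$. So $U^{-c}$ has a moment of some order greater than $1$, and H\"older's inequality gives the assertion with a smaller $\eta$.
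\end{proof}

\section{Approximation results and proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Direct and inverse approximation theorems}

Let $\mathcal E_\sigma(f):=\inf_Fh(f,F*\phi_\sigma)$. By the semigroup property of the Gaussian kernel, every mixture with bandwidth larger than $\sigma$ is also a mixture with bandwidth $\sigma$.

\begin{thm}\label{approx}
There are $C,\kappa>0$, depending only on $k$, such that for every density $f$, every $\sigma>0$ and every $\lambda\ge1$,
\begin{align}
\mathcal E_\sigma^2(f)&\le C\big(\Omega_f(\lambda\sigma)+e^{-\kappa\sqrt\lambda}\big),\label{direct}\\
\Omega_f(\sigma/\lambda)&\le C\big(\mathcal E_\sigma^2(f)+e^{-\kappa\sqrt\lambda}\big).\label{inverse}
\end{align}
\end{thm}

\begin{proof}
Both inequalities are invariant under rescaling of $\R^k$. Their left sides are at most $2$, so we may assume that $\lambda$ exceeds any given constant.

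$\bullet$ \emph{Proof of \eqref{direct}.} We need a superkernel (see Devroye~\cite{De}) with fast decay, and use the classical infinite product. Let $\chi$ be the $k$-fold tensor product of
\[
\frac{\sin 2x}{\pi x}\prod_{j\ge1}\frac{\sin(a_jx)}{a_jx},\qquad a_j:=\frac1{2j^2}.
\]
Since $\sum a_j<1$, we have $0\le\hat\chi\le1$, with $\hat\chi=1$ on $[-1,1]^k$ and $\hat\chi=0$ outside $[-3,3]^k$. The factors with $j\le\sqrt{|x|}/2$ are at most $1/2$ in modulus. Hence $\|\chi\|_\omega:=\int|\chi|\omega<\infty$ for the weight $\omega(x):=e^{\kappa\sqrt{|x|}}$, if $\kappa$ is small. The norm $\|\cdot\|_\omega$ is submultiplicative under convolution.

Put $\zeta(x):=6^k\chi(6x)$ and $r:=\zeta-\zeta*\phi_\eta$. By continuity of translations and dominated convergence, $\|r\|_\omega\to0$ as $\eta\to0$. Fix $\eta$ so that $\|r\|_\omega\le1/(8\|\chi\|_\omega^2)$. Then
\[
K:=\|\chi\|_1\sum_{j\ge1}|r|^{*j}*|\chi|\qquad\text{satisfies}\qquad\|K\|_\omega\le1/4 .
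\]
Rescale so that $\sigma=\eta$, and assume that $t:=\lambda\eta\ge1$. Let $u:=\sqrt f$ and $v:=u*\chi$. Then $\|u-v\|_2^2\le T_f(t)$, and $v^2\le\|\chi\|_1\,|\chi|*f$ by the Cauchy-Schwarz inequality. Define
\[
w:=v^2+\sum_{j\ge1}r^{*j}*v^2\in L^1 .
\]
The Fourier transform of $v^2$ vanishes outside $[-6,6]^k$, and on this cube $\hat r=1-\hat\phi_\sigma$. Summing the geometric series gives $w*\phi_\sigma=v^2$. Moreover, $w\ge v^2-K*f$ and $v^2\ge f/2-(u-v)^2$. Since $\int K\le1/4$, it follows that
\[
w^-(x)\le(u-v)^2(x)+\int K(y)\big(f(x-y)-2f(x)\big)^+\dd y .
\]
Integrate in $x$, use \eqref{halving}, and split the integral in $y$ at $|y|=t$. This gives
\[
\|w^-\|_1\le T_f(t)+H_f(t)+e^{-\kappa\sqrt t}.
\]
The function $m:=w^+*\phi_\sigma=v^2+w^-*\phi_\sigma$ satisfies
\[
\|\sqrt m-u\|_2\le\|\sqrt m-|v|\|_2+\|v-u\|_2\le\|w^-\|_1^{1/2}+T_f(t)^{1/2}.
\]
If $m=0$, the right side is at least $1$ and there is nothing to prove. Otherwise, normalizing $m$ to a density at most doubles the left side. This proves \eqref{direct}.

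$\bullet$ \emph{Proof of \eqref{inverse}.} Take $\sigma=1$ and $\lambda\ge4$. Let $m=F*\phi$ be the density of $X=\theta+Z$, where $\theta\sim F$ and $Z\sim\phi$ are independent. As is customary in empirical Bayes theory, we write ratios of $m$ as conditional expectations. By Jensen's inequality,
\[
\frac{m(X+y)}{m(X)}=\E\big[e^{-Z\cdot y-|y|^2/2}\,\big|\,X\big]\ge e^{-\E[Z\cdot y|X]-|y|^2/2}.
\]
Let $|y|\le1/\lambda$ and $S:=\{x:m(x+y)<3m(x)/4\}$. If $X\in S$, then $\E[Z\cdot y|X]>1/4$. This variable is sub-Gaussian with variance factor $|y|^2$, so $P_m(S)\le e^{-\lambda^2/32}$. Consequently, $P_f(S)\le2e^{-\lambda^2/32}+2h^2(f,m)$. Put $\Delta:=|\sqrt f-\sqrt m|$. If $x\notin S$ and $f(x+y)<f(x)/2$, then
\[
\big(1-\sqrt{2/3}\big)\sqrt{f(x)}\le\Delta(x)+\sqrt{4/3}\,\Delta(x+y).
\]
Squaring and integrating, we obtain $H_f(1/\lambda)\le Ch^2(f,m)+2e^{-\lambda^2/32}$.

Next, let $\partial$ be the derivative in the $i$th coordinate. With $\mathrm{He}_j$ the Hermite polynomials,
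\[
\frac{\partial^jm}{m}(X)=(-1)^j\E[\mathrm{He}_j(Z_i)|X],\qquad\mathrm{He}_j(z)=\E(z+\sqrt{-1}\,Z')^j,\quad Z'\sim\mathrm N(0,1).
\]
For integers $1\le j\le l$, Jensen's inequality therefore gives
\[
\|\partial^jm/m\|_{L^{2l/j}(P_m)}\le\big(\E(Z_i^2+Z'^2)^l\big)^{j/(2l)}=(2^ll!)^{j/(2l)}.
\]
By Fa\`a di Bruno's formula,
\[
|\partial^l\sqrt m|\le\sqrt m\sum_\pi|\pi|!\prod_{B\in\pi}\big|\partial^{|B|}m/m\big|,
\]
where $\pi$ ranges over the partitions of $\{1,\dots,l\}$. Now $\sum_\pi|\pi|!\le l^l$, so H\"older's inequality yields $\|\partial^l\sqrt m\|_2^2\le l^{2l}2^ll!\le(2l^3)^l$. If $|\xi|>\lambda$, then $|\xi_i|>\lambda/\sqrt k$ for some $i$. By Plancherel's theorem, $T_m(1/\lambda)\le k(2kl^3/\lambda^2)^l$. The choice $l=\lfloor(\lambda^2/(2ke))^{1/3}\rfloor$ makes this at most $Ce^{-\kappa\sqrt\lambda}$. Finally, $T_f\le2T_m+2h^2(f,m)$. Take the infimum over $F$.
\end{proof}

We always take $\lambda=L^3$, so that $e^{-\kappa\sqrt\lambda}\lesssim1/n$.

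\subsection{Cubes and separated sets}

Partition $\R^k$ into the cubes $Q=\rho(z+[0,1)^k)$, $z\in\mathbb Z^k$, called $\rho$-cubes. Define
\[
D(\rho,\tau):=\sum_Q\big(1\wedge P_0(Q)/\tau\big),\qquad D_n(\rho):=D(\rho,1/n).
\]
At most $D_n(\rho)$ cubes have mass at least $1/n$, and the others have total mass at most $D_n(\rho)/n$. For integers $j\ge1$, we have $D_n(\rho/j)\le j^kD_n(\rho)$. Also,
\begin{equation}\label{DV}
V(\tau\rho^{-k})\le\tau D(\rho,\tau)\le2V(\tau\rho^{-k})+2^kH(\sqrt k\rho).
\end{equation}
To see this, let $f_\rho$ be the average of $f_0$ over each cube, so that $\tau D(\rho,\tau)=\int(f_\rho\wedge\tau\rho^{-k})$. The left inequality is Jensen's. The right one follows from $f_\rho\wedge x\le2(f_0\wedge x)+(f_\rho-2f_0)^+$ and \eqref{halving}.

Two cubes are neighbours if their indices are at sup-distance $1$.

\begin{lem}\label{sets}
Let $\rho>0$ and $\tau\in[1/n,1]$. There are sets $A_1,\dots,A_M$, each a finite union of $\rho$-cubes, with the following properties. If $B_i$ is the union of the cubes in $A_i$ and their neighbours, then the $B_i$ are at mutual sup-distance at least $\rho$, and
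\[
P_0(A_i)\ge\tau,\qquad P_0(B_i)\le2\cdot3^kP_0(A_i),\qquad M+1\ge\kappa L^{-k}D(\rho,\tau),
\]
where $\kappa=\kappa(k)$.
\end{lem}

\begin{proof}
Give $Q$ the weight $1\wedge P_0(Q)/\tau$. Call a cube of positive mass a \emph{peak} if no neighbour has more than twice its mass. From any cube of positive mass, move repeatedly to a neighbour with more than twice the mass. The walk ends at a peak $Q^*$. If it started at index distance $j$ from $Q^*$, then the starting cube has mass at most $2^{-j}P_0(Q^*)$. Since $P_0(Q^*)/\tau\le n$, the cubes sent to $Q^*$ have total weight at most
\[
\sum_{z\in\mathbb Z^k}\big(1\wedge2^{-|z|_\infty}P_0(Q^*)/\tau\big)\le CL^k\big(1\wedge P_0(Q^*)/\tau\big).
\]
So the peaks whose indices lie in a suitable residue class modulo $4\mathbb Z^k$ have total weight at least $\kappa L^{-k}D(\rho,\tau)$. List them, and cut the list into consecutive finite groups of weight between $1$ and $2$, leaving a remainder of weight at most $1$. The unions of these groups are the sets $A_i$.
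\end{proof}

Let $\delta_n:=\PP(|Z|_\infty\ge L)$ for $Z\sim\phi$, so that $\delta_n\le n^{-2}$ for large $n$. If $\sigma\le\rho$, a kernel centred in a $\rho$-cube gives that cube mass at least $3^{-k}$. Thus, for $f=f_{F,\sigma}$ and any set of indices $\mathcal I$,
\begin{equation}\label{leak}
P_f(Q)\ge3^{-k}F(Q)\ \text{ if }\sigma\le\rho,\qquad
P_f\Big(\bigcup_{i\in\mathcal I}A_i\Big)\le F\Big(\bigcup_{i\in\mathcal I}B_i\Big)+\delta_n\ \text{ if }\sigma\le\rho/L .
\end{equation}
We also use Chernoff's bounds for a binomial variable $Y$: $\PP(Y\le x/2)\le e^{-x/8}$ if $x\le\E Y$, and $\PP(Y\ge2x)\le e^{-x/3}$ if $x\ge\E Y$.

\subsection{The lower bound}

\begin{lem}\label{spread}
Let $\tau\in[L^2/n,1]$, and suppose that $M\ge L$ in Lemma~\ref{sets}. For all data and all $\sigma\le\rho/L$, the posterior probability given $\sigma$ that
\[
h^2(f_{F,\sigma},f_0)\ge\kappa M/n\qquad\text{and}\qquad\|f_{F,\sigma}-f_0\|_1\ge\kappa M\sqrt{\tau/n}
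\]
is at least $1-C/L$. The constants depend only on $k$, $c$ and $d$.
\end{lem}

\begin{proof}
We may take $n$ large. All probabilities are conditional on $\sigma$ and the data. Write $f=f_{F,\sigma}$, and let $\eta\in(0,1/4)$ be a constant to be chosen. Call $i$ \emph{matched} if
\[
\big|\sqrt{P_f(S)}-\sqrt{P_0(S)}\big|\le\eta/\sqrt{2n}\qquad\text{for both }S=A_i\text{ and }S=B_i .
\]
If $i$ is not matched, then $\int_{B_i}(\sqrt f-\sqrt{f_0})^2\ge\eta^2/(2n)$ and $\int_{B_i}|f-f_0|\ge\eta\sqrt{\tau/(2n)}$. It therefore suffices to show that at most $M/2$ indices are matched, with probability at least $1-C/L$.

Introduce the latent locations $\theta_1,\dots,\theta_n$ of the observations, and draw $n$ further points $\theta_{n+1},\dots,\theta_{2n}$ independently from $F$. Given these $2n$ points, the data and $\sigma$ carry no further information on $F$, so (P1) applies. Multiplying by an independent $\Gamma\sim\mathrm{Gamma}(2n+c,1)$, we get
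\[
\Gamma F=\sum_{j=1}^K\Gamma_j\delta_{\theta_j^*}+\Gamma_0F',
\]
where the $\Gamma_j$ are conditionally independent gamma variables, with shape $n_j-d$ for $j\ge1$. Put
\[
S_i:=\sum_{j:\,\theta_j^*\in B_i}\Gamma_j,\qquad\nu_i:=\sum_{j:\,\theta_j^*\in B_i}(n_j-d),\qquad\mathcal J:=\{i:\nu_i\ge(1-d)nP_0(A_i)/8\}.
\]
If $i$ is matched, then $P_f(A_i)\ge P_0(A_i)/2$, and so $F(B_i)\ge P_0(A_i)/4$ by \eqref{leak}. Also, $\nu_i$ is at least $1-d$ times the number of further points in $B_i$. By Chernoff's bound given $F$, all matched indices belong to $\mathcal J$, except with probability $ne^{-L^2/32}$.

Let $\mathscr H$ be generated by the $2n$ points, $F'$, $\Gamma_0$, the $\Gamma_j$ with $\theta_j^*\notin\bigcup_iB_i$, and the ratios $\Gamma_j/S_i$ with $\theta_j^*\in B_i$. Given $\mathscr H$, the $S_i$ are independent $\mathrm{Gamma}(\nu_i,1)$ variables. Let $Y_i$ be $\Gamma P_f(B_i)$ minus the contribution of the atoms $\theta_j^*$ that lie in the other sets $B_l$. Then $Y_i=a_iS_i+b_i$, with $a_i\ge3^{-k}$ and $b_i$ both $\mathscr H$-measurable. The omitted contributions sum to at most $\Gamma\delta_n$. Hence
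\begin{equation}\label{Yerr}
\E\sum_i\Big(\sqrt{Y_i}-\sqrt{2nP_f(B_i)}\Big)^2\le2\delta_n\E\Gamma+2\E\big(\sqrt\Gamma-\sqrt{2n}\big)^2\le C.
\end{equation}

For $i\in\mathcal J$, consider the event
\begin{equation}\label{Yclose}
\big|\sqrt{Y_i}-\sqrt{2nP_0(B_i)}\big|\le2\eta .
\end{equation}
It confines $S_i$ to an $\mathscr H$-measurable interval of length at most $3^k\cdot8\eta\sqrt{2nP_0(B_i)}\le C\eta\sqrt{\nu_i}$. For $\nu\ge2$, the $\mathrm{Gamma}(\nu,1)$ density is at most $\nu^{-1/2}$. So we can choose $\eta$ such that \eqref{Yclose} has conditional probability at most $1/4$. By Hoeffding's inequality, it holds for at most $M/3$ indices in $\mathcal J$, except with probability $e^{-M/72}$. A matched index for which \eqref{Yclose} fails contributes more than $\eta^2$ to the sum in \eqref{Yerr}. By Markov's inequality there are at most $M/6$ of these, except with probability $C/M$. The assertion follows.
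\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(i)$]
We may take $n$ large. Condition on $\sigma$, and put $t:=\sigma/L^3$ and $h:=h(f_{F,\sigma},f_0)$. By \eqref{inverse}, $\Omega(t)\le C(h^2\vee n^{-1})$. Apply Lemma~\ref{sets} with $\rho=\sigma L=tL^4$ and $\tau=L^2/n$. By \eqref{DV},
\[
M+1\ge\kappa L^{-k-2}D_n(\rho)\ge\kappa L^{-5k-2}\,nV(1/(nt^k)).
\]
Either $M<L$ or Lemma~\ref{spread} applies. In both cases, $M+1\le CL(nh^2\vee1)$ with conditional probability at least $1-C/L$. On this event,
\[
\eps_n^2\le\Omega(t)+V(1/(nt^k))\le CL^{5k+3}(h^2\vee n^{-1}).\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{main}$(ii)$]
Set $A:=7k+a+7$, where $a\ge3$ is the constant in \eqref{transfer} below, which does not depend on $A$. Since $h^2\le2$, we may assume that $L^A\eps_n^2\le2$. Throughout, $n$ is large and $f$ stands for $f_{F,\sigma}$. Define
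\[
N:=\lceil L^{4k+1}n\eps_n^2\rceil,\qquad N_1:=NL^{a+k+3},\qquad N_2:=(2L)^kN_1,\qquad N_3:=N_2L^{k+2}.
\]
Then $N\ge L^2$ and $N_3\lesssim L^{A-1}n\eps_n^2=o(n)$.

$\bullet$ \emph{A finite approximating mixture.} Choose $t$ with $\Omega(t)+V(1/(nt^k))\le2\eps_n^2$, and put $\sigma_n:=t/L^3$. By \eqref{range}, $n^{-2}\le\sigma_n\le1/2$ and $\sigma_n^{-k}\lesssim L^{3k}n\eps_n^2$. By \eqref{DV}, $D_n(\sigma_n)\lesssim L^{3k}n\eps_n^2$. By \eqref{direct}, some $F_0$ has $h^2(f_0,F_0*\phi_{\sigma_n})\lesssim\eps_n^2$.

Let $\mathcal D$ be the union of the $\sigma_n$-cubes of $P_0$-mass at least $1/n$. By \eqref{Rn}, each of them meets the ball of radius $R_n$. By \eqref{leak},
\[
F_0(\mathcal D^c)\lesssim P_0(\mathcal D^c)+\eps_n^2\lesssim L^{3k}\eps_n^2 .
\]
Condition $F_0$ on $\mathcal D$, and discretize it in each cube by Lemma~\ref{moments}. This gives a density $m=\sum_{j\le N}p_j\phi_{\sigma_n}(\cdot-z_j)$ with $|z_j|\le R_n+\sqrt k$, and we have
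\begin{equation}\label{Nbounds}
nh^2(f_0,m)\le N,\qquad\sigma_n^{-k}\le N,\qquad D_n(\sigma_n)\le N .
\end{equation}

$\bullet$ \emph{The marginal likelihood.} Let $\mathcal G:=\{f_0\le4m\}$ and $I:=\{i\le n:X_i\in\mathcal G\}$. Then $p:=P_0(\mathcal G^c)\le4h^2(f_0,m)\le4N/n$. On $\mathcal G$ we have $(f_0-m)^2/m\le9(\sqrt{f_0}-\sqrt m)^2$, and $P_m(\mathcal G)\ge1-p/4$. Therefore
\[
p+\int_{\mathcal G}\frac{f_0^2}m\le p+\frac{9N}n+2(1-p)-P_m(\mathcal G)\le1+\frac{9N}n,
\]
so that $\E_0\prod_{i\in I}(f_0/m)(X_i)\le e^{9N}$. By Markov's inequality and \eqref{Rn}, the event
\[
E_0:=\Big\{\max_i|X_i|\le R_n,\quad n-|I|\le NL,\quad\prod_{i\in I}\frac{f_0}m(X_i)\le e^{NL}\Big\}
\]
has probability tending to one.

Fix data in $E_0$. Give weight $(1-1/n)p_j$ to $z_j$, and weight $n^{-2}$ to each $X_i$ with $i\notin I$. This defines $J\le2NL\le n$ points $y_j$ with weights $q_j$ of sum at most $1$. Consider the set of parameters where
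\[
W_j\ge(1-1/n)q_j\ \text{ and }\ |Z_j-y_j|\le n^{-B}\ \text{ for all }j\le J,\qquad\sigma_n\le\sigma\le\sigma_n+n^{-B}.
\]
The quantities $R_n$ and $1/\sigma_n$ are bounded by powers of $n$. So, for a large constant $B$, on this set $\phi_\sigma(x-Z_j)\ge(1-1/n)\phi_{\sigma_n}(x-y_j)$ for all $|x|\le R_n$. Hence $f(X_i)\ge(1-1/n)^3m(X_i)$ for $i\in I$, and $f(X_i)\ge n^{-3}$ for $i\notin I$. By Lemma~\ref{mass}, \eqref{Rn}, $(\mathrm A_0)$ and \eqref{Nbounds}, the set has prior mass at least $e^{-NL^{C}}$. Thus, for some constant $a'$,
\begin{equation}\label{evidence}
\int\prod_{i\le n}f(X_i)\dd\Pi\ge e^{-NL^{a'}}\prod_{i\in I}f_0(X_i)\qquad\text{on }E_0 .
\end{equation}

$\bullet$ \emph{Reduction to testing.} Define the contaminated density
\[
f^\sharp:=(f+f_01_{\mathcal G^c})/(1+p),\qquad\text{so that}\qquad h^2(f,f^\sharp)\le2p\le8N/n .
\]
For every event $E$, we have $\E_0[1_E\prod_{i\in I}(f/f_0)(X_i)]\le(1+p)^nP^n_{f^\sharp}(E)$. On $E_0$ we have $\prod_{i\notin I}f(X_i)\le(1\vee\sigma^{-k})^{NL}$, and $(\mathrm A_0)$ gives $\int(1\vee\sigma^{-k})^{2NL}\dd G\le e^{CNL^2}$. Combine these bounds with \eqref{evidence} and the Cauchy-Schwarz inequality. For a constant $a\ge3$, every event $E$ and every set $\mathcal A$ of parameters, we obtain
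\begin{equation}\label{transfer}
\E_0\big[1_{E_0\cap E}\,\Pi_n(\mathcal A)\big]\le e^{NL^a}\Big(\int_{\mathcal A}P_{f^\sharp}^n(E)\dd\Pi\Big)^{1/2}.
\end{equation}

$\bullet$ \emph{Small bandwidths.} By \eqref{DV}, $D_n(\rho)\to n$ as $\rho\to0$. Halving $\sigma_n$ repeatedly, we find $\rho$ with $N_1<D_n(\rho)\le2^kN_1$. Put $s:=\rho/L$. Lemma~\ref{sets} with $\tau=L^2/n$ gives $M\gtrsim NL^{a+1}$ pairs of sets. Let $E_1$ be the event that every $A_i$ contains at least $nP_0(A_i)/2$ observations and every $B_i$ contains at most $2nP_0(B_i)$. Then $P_0^n(E_1^c)\le2ne^{-L^2/8}\to0$.

Call $i$ \emph{low} if $F(B_i)<P_0(A_i)/8$, and \emph{high} if $F(B_i)>8\cdot3^kP_0(B_i)$. By Lemma~\ref{anti} with $\Lambda=128\cdot9^k$, outside a set of prior mass $Ce^{-\eta M}$ there are at least $\eta M$ low indices or at least $\eta M$ high ones. Let $\sigma\le s$.

In the first case, let $S$ be the union of the $A_i$ with $i$ low. Then $nP_0(S)\ge\eta ML^2$, and \eqref{leak} gives $P_{f^\sharp}(S)\le P_0(S)/8+\delta_n+p\le P_0(S)/4$. In the second case, let $S$ be the union of the $B_i$ with $i$ high. Then $nP_0(S)\ge\eta ML^2$ again, and \eqref{leak} gives $P_{f^\sharp}(S)\ge4P_0(S)$. In both cases, Chernoff's bound for the number of observations in $S$ yields $P^n_{f^\sharp}(E_1)\le e^{-\eta ML^2/12}$. Hence
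\begin{equation}\label{small}
\int_{\{\sigma\le s\}}P^n_{f^\sharp}(E_1)\dd\Pi\le Ce^{-\eta M}+e^{-\eta ML^2/12}\le e^{-4NL^a}.
\end{equation}

$\bullet$ \emph{Large bandwidths.} Let $\mathcal D'$ be the union of the $s$-cubes of $P_0$-mass at least $1/n$. Since $D_n(s)\le N_2$, there are at most $N_2$ of them, and $P_0(\mathcal D'^c)\le N_2/n$. Collapse $\mathcal D'^c$ to a single point, and let $\bar h$ be the Hellinger distance between collapsed laws. Every density $f'$ satisfies $h^2(f',f_0)\le2\bar h^2(f',f_0)+3N_2/n$. So the parameters in
\[
\mathcal A:=\{\sigma>s,\ nh^2(f,f_0)\ge N_3\}
\]
satisfy $n\bar h^2(f^\sharp,f_0)\ge N_3/4$. By Lemma~\ref{entropy}, $\mathcal A$ splits into at most $e^{CN_2L^{k+1}}$ classes, within each of which the densities differ by at most $4n^{-2}$ in $L^1(\mathcal D')$. The corresponding $f^\sharp$ are then within $\bar h$-distance $3/n$ of each other. Apply Lemma~\ref{test} to one member of each class, and let $E_2$ be the event that all the tests accept $P_0$. Then
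\begin{equation}\label{large}
P_0^n(E_2^c)\le e^{CN_2L^{k+1}-N_3/32}\to0,\qquad\sup_{\mathcal A}P^n_{f^\sharp}(E_2)\le e^{-N_3/32}\le e^{-4NL^a}.
\end{equation}

By \eqref{transfer}, \eqref{small}, \eqref{large} and Markov's inequality, $\Pi_n(\sigma\le s\text{ or }nh^2(f,f_0)\ge N_3)\le1/n$ with probability tending to one. This proves the first assertion. For the second, \eqref{DV} gives $V(1)(n\wedge\rho^{-k})\le D_n(\rho)\le2^kN_1=o(n)$. So $s^{-k}\lesssim N_2$, and $s^{-k}\le L^An\eps_n^2$ for large $n$.
\end{proof}

\section{Appendix}\label{sec:app}

Subsections~\ref{app1} and~\ref{app2} prove the results of Section~\ref{sec:classes}. Subsection~\ref{app3} collects the auxiliary lemmas used above.

\subsection{Proof of Theorem~\ref{maxiset}}\label{app1}

Write $f=f_{F,\sigma}$. Since $R_n\preceq1$, we have $V(x)\lesssim R_n^kx+n^{-2}$. Therefore
\begin{equation}\label{light}
\eps_n^2\preceq\Omega(u)+u^{-k}/n\qquad\text{uniformly in }u\in(0,1].
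\end{equation}

$\bullet$ \emph{$(i)$ implies $(ii)$, $(iii)$ and $(iv)$.} Taking $u=n^{-1/(2\beta+k)}$ gives $\eps_n\preceq r_n$. Then $(ii)$ follows from Theorem~\ref{main}$(ii)$, and $(iv)$ follows from the same theorem and the convexity of $h^2$. Also, $(ii)$ implies $(iii)$ because $\|f-f_0\|_1\le2h(f,f_0)$.

$\bullet$ \emph{$(iii)$ implies $(i)$.} Since $h^2(f,f_0)\le\|f-f_0\|_1$, Theorem~\ref{main}$(i)$ gives $\eps_n^2\preceq r_n$. By \eqref{range}, $\Omega(n^{-1/k})\preceq r_n$. So $\Omega(t)\lesssim t^\zeta$ for some $\zeta\in(0,2\beta)$.

Let $s_n:=n^{-1/(2\beta+k)}L^{-B}$. Apply Lemmas~\ref{sets} and~\ref{spread} with $\rho=s_nL$ and $\tau=\rho^k$. By \eqref{DV}, $M\gtrsim L^{-k}\rho^{-k}$. So, given any $\sigma\le s_n$, with posterior probability at least $1-C/L$,
\[
\|f-f_0\|_1\gtrsim L^{-k}(n\rho^k)^{-1/2}=r_nL^{(B-1)k/2-k}.
\]
For large $B$, $(iii)$ then forces $\Pi_n(\sigma\le s_n)\to0$ in probability. By Theorem~\ref{main}$(ii)$, for all large $n$ some mixture with bandwidth above $s_n$ has $h^2(f,f_0)\le L^A\eps_n^2$. Thus \eqref{inverse} gives $\Omega(s_n/L^3)\preceq\eps_n^2$.

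For small $t$, take the largest $n$ with $s_n/L^3\ge t$, and put $\ell:=\log(1/t)$. By \eqref{light}, there is a constant $B_1$ such that
\[
\Omega(t)\le\ell^{B_1}\big(\Omega(u)+u^{-k}t^{2\beta+k}\big)\qquad\text{for all }u\in(0,1].
\]
Choose $u=t\ell^{-B_2}$ with $B_2\zeta=B_1+1$. The finite quantity $\psi(t):=\sup_{t'\le t}\Omega(t')/t'^\zeta$ then satisfies
\[
\psi(t)\le\psi(t)/2+\ell^{B_1+kB_2}t^{2\beta-\zeta}
\]
for small $t$. This gives $(i)$.

$\bullet$ \emph{$(iv)$ implies $(ii)$.} If $\Pi_n(\sigma<s)\le1/n$, then $\bar f_n$ is within $L^1$-distance $2/n$ of a mixture with bandwidth $s$. So, for any deterministic sequence $s=s(n)$ for which this happens with probability tending to one, $(iv)$ and \eqref{inverse} give
\begin{equation}\label{meanbias}
\Omega(s/L^3)\preceq r_n^2 .
\end{equation}

We first take $s=n^{-3/\gamma}$. Suppose that $\max_i|X_i|\le R_n$. By Lemma~\ref{mass} and \eqref{Rn}, the parameters with $W_i\ge1/(2n)$ and $|Z_i-X_i|\le1$ for all $i\le n$, and $\sigma\in[1/2,1]$, contribute at least $e^{-nL^C}$ to the marginal likelihood. By $(\mathrm A_0)$, those with $\sigma<s$ contribute at most $\int_0^s\sigma^{-kn}\dd G\le e^{-n^2}$. So \eqref{meanbias} holds for this $s$. It follows that $\Omega(t)\lesssim t^\zeta$ for some $\zeta>0$, and by \eqref{light} $\eps_n$ decays polynomially.

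The second part of Theorem~\ref{main}$(ii)$ now allows us to take $s=(L^An\eps_n^2)^{-1/k}$. Use \eqref{light} at a sample size $n'\ge n$, with $u=s/L^3$. For some constant $B_1$, this gives
\[
\eps_{n'}^2\le(\log n')^{B_1}\big(r_n^2+n\eps_n^2/n'\big).
\]
Choose $n=\lceil n'/(\log n')^{B_2}\rceil$ with $B_2k/(2\beta+k)>B_1$, and put $\psi_n:=\eps_n^2/r_n^2$. For large $n'$ we get $\psi_{n'}\le(\log n')^{B_1+B_2}+\psi_n/2$. Hence $\max_{j\le n}\psi_j\preceq1$, that is, $\eps_n\preceq r_n$. This gives $(ii)$.

$\bullet$ \emph{$L^p$-metrics.} We have
\[
\|f-f_0\|_1\le2\int_{|x|\le R_n}|f-f_0|+2P_0(|X|>R_n)\lesssim R_n^k\|f-f_0\|_p+n^{-2}.
\]
So the rate $r_n$ in any $L^p$ implies $(iii)$. Conversely, assume $(i)$, and let $f_0$ be bounded and $\beta\ge k/2$. Take maxima over $\sigma$-cubes and use \eqref{leak} and both parts of Theorem~\ref{main}$(ii)$. With posterior probability tending to one,
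\[
\|f\|_\infty\lesssim\sigma^{-k}\max_QF(Q)\lesssim\sigma^{-k}\max_QP_f(Q)\lesssim\|f_0\|_\infty+\sigma^{-k}h^2(f,f_0)\preceq1+nr_n^4\lesssim1 .
\]
Then $\|f-f_0\|_2\le(\|f\|_\infty^{1/2}+\|f_0\|_\infty^{1/2})\,h(f,f_0)\preceq r_n$. The case $p\in(1,2)$ follows by interpolation. \qed

\subsection{Proof of Theorem~\ref{parametric}}\label{app2}

By Theorem~\ref{main}, the rate $n^{-1/2}$ is attained if and only if $n\eps_n^2\preceq1$. Under \eqref{gevrey}, this bound follows on taking $t=(2L)^{-1/r}$. Conversely, let $n\eps_n^2\le L^B$. By \eqref{range}, a near-minimizer in \eqref{formula} satisfies $\kappa L^{-B/k}\le t\le t_0$. Therefore
\[
\Omega(\kappa L^{-B/k})\le2L^B/n,\qquad V(1/(nt_0^k))\le2L^B/n
\]
for all large $n$. By monotonicity, \eqref{gevrey} holds for every $r<1/B$.

Assume \eqref{gevrey} and let $u=\sqrt{f_0}$. From $\hat f_0=(2\pi)^{-k}\hat u*\hat u$ and the Cauchy-Schwarz inequality, $|\hat f_0(\xi)|\le2T(2/|\xi|)^{1/2}$. Also $|\hat f_{F,\sigma}(\xi)|\le e^{-\sigma^2|\xi|^2/2}$, and $1/\sigma\preceq1$ with posterior probability tending to one, by Theorem~\ref{main}$(ii)$. Split the Fourier inversion integral at $|\xi|=L^{B'}$, with $B'$ large. This gives
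\[
\|f_{F,\sigma}-f_0\|_\infty\lesssim L^{kB'}\|f_{F,\sigma}-f_0\|_1+1/n .
\]
So the rate $n^{-1/2}$ is attained in $L^1$ and in $L^\infty$, and hence in every $L^p$. \qed

\subsection{Auxiliary results}\label{app3}

The first lemma is the moment matching argument of Ghosal and van der Vaart~\cite{GV01,GV07}.

\begin{lem}\label{moments}
Let $n$ be large. For every probability measure $F$ on a closed cube of side $\sigma$, there is a probability measure $F'$ on the same cube, with at most $L^k+1$ atoms, such that $\|F*\phi_\sigma-F'*\phi_\sigma\|_1\le1/n$.
\end{lem}

\begin{proof}
Take $\sigma=1$. By Carath\'eodory's theorem, we can choose $F'$ with the same moments as $F$ of all degrees less than $L$. The $L$th derivative of $\phi$ along a unit vector has $L^1$-norm at most $\sqrt{L!}$. Taylor's formula about a corner of the cube bounds the error by $2(k^L/L!)^{1/2}$, which is at most $1/n$ for large $n$.
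\end{proof}

\begin{lem}\label{entropy}
Let $n$ be large, and let $\mathcal D$ be a union of $J\le n$ cubes of side $s$. The mixtures $f_{F,\sigma}$ with $\sigma\ge s$ can be split into at most $e^{CJL^{k+1}}$ classes of $L^1(\mathcal D)$-diameter at most $4n^{-2}$.
\end{lem}

\begin{proof}
We may take $\sigma=s=1$. By Fourier inversion, the $j$th derivative of $\phi$ along a unit vector is bounded by $(2^jj!)^{1/2}$. So, on each cube, $F*\phi$ differs from its Taylor polynomial of degree $L-1$ at a corner by at most $((2k)^L/L!)^{1/2}\le n^{-3}$. This polynomial has at most $L^k$ coefficients, each bounded by $2^{k/2}$. Classify the mixtures by these coefficients, rounded to multiples of $n^{-3}L^{-k}$, on each of the $J$ cubes.
\end{proof}

The last lemma is due to Le Cam and Birg\'e; see Ghosal and van der Vaart~\cite{GV17}, Appendix D.

\begin{lem}\label{test}
For any probability measures $P$ and $P'$, there is a test of $P$ based on $n$ independent observations whose error probability is at most $e^{-nh^2(P,P')/8}$ under $P$ and under every $P''$ with $h(P'',P')<h(P,P')/2$.
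\end{lem}

\end{document}
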